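# Exact bulk exponents of quantum Ising chains in relevant aperiodic environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the transverse-field Ising chain in substitutional environments with fluctuating exponent $\omega>0$. For a class containing all relevant two-letter substitutions and the Rudin–Shapiro sequence, we prove that the exponents of the critical bulk magnetization and autocorrelation function exist and are given by Perron eigenvalues of finite matrices. For the Rudin–Shapiro chain we obtain in closed form $x_m=0.1442\ldots$ and $\beta=0.2444\ldots$, at every strength of the modulation. Its ordered phase has two divergent lengths, $|\delta|^{-1}$ and $|\delta|^{-2}$, so that one-length scaling fails. Examples show that $x_m$ can vary continuously with the couplings, and that the surface exponent need not equal $1-\omega$.

## I. Introduction

Unbounded fluctuations of the couplings change the critical behavior of the quantum Ising chain

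$$H=-\sum_l J_l\sigma^x_l\sigma^x_{l+1}-h\sum_l\sigma^z_l . \tag{1.1}$$

For random couplings the new exponents follow from Fisher's strong-disorder renormalization [1]. For substitutional sequences the modulation is relevant when the fluctuating exponent $\omega$ is positive [2], and exact recursions give excitation energies of order $\exp(-{\rm const}\,L^\omega)$ [3]. The bulk order parameter is harder, because it is nonlocal in the fermions.

Iglói, Karevski and Rieger [4] argued that the average surface magnetization has dimension $x_m^s=1-\omega$ for every relevant sequence. For the Rudin–Shapiro (RS) chain they inferred $\nu=4/3$ and fitted the bulk dimension $x_m=0.160(5)$. They also predicted the decay $(\ln\tau)^{-x_m/\omega}$ for the autocorrelation function.

Strong-disorder renormalization was later adapted to aperiodic chains. Vieira [5] applied it to XXZ chains, treating blocks of equally strong bonds as units. The work closest to ours is that of Oliveira Filho, Faria and Vieira [6]. For the Ising family $a\to ab^k$, $b\to a$ they obtained presumably exact exponents, with $\nu=1/(1-\omega)$ and $\beta=\nu x_m$. Their Sec. 5 applies the method to the RS chain. We could not consult that section, and so cannot exclude that some of our RS values occur there as predictions. These treatments are perturbative. The decimation idea is due to [1,5,6]; here we control its errors, including those caused by competing couplings of equal order.

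Let $\mathcal S$ be a primitive substitution with leading eigenvalue $q$, generating the sequence $(x_l)$. Put $J_l=e^{f(x_l)}$ and $h=e^\delta$, and extend $f$ additively to words. We assume that $f\not\equiv0$ and that

$$f(\mathcal S\,{\bf i})=d\,f({\bf i})\quad\text{for every letter }{\bf i},\qquad 1<d<q . \tag{1.2}$$

Then $f$ has zero mean, the critical point is $\delta=0$, and $\omega=\ln d/\ln q$. We may replace $\mathcal S$ by a power. On two letters, every $f$ of zero mean is an eigenvector for the second eigenvalue, so (1.2) covers **all relevant two-letter substitutions**. It also covers the RS rule ${\bf A\to AB}$, ${\bf B\to AC}$, ${\bf C\to DB}$, ${\bf D\to DC}$, with $J_{\bf A}=J_{\bf B}=\lambda$ and $J_{\bf C}=J_{\bf D}=1/\lambda$. The square of this rule has $q=4$ and $d=2$.

Write $\sigma_l=\sigma_l^x$. Let $m_l(L)$ be the ground-state value of $\sigma_l$ when the spins at $l\pm L$ are fixed to $+1$. Let $G_l(\tau)=\langle\sigma_l(\tau)\sigma_l(0)\rangle$ be the imaginary-time autocorrelation in the limit $L\to\infty$. Brackets $[\cdot]_{\rm av}$ denote the average over $l$. For infinite-volume quantities our bounds hold for the upper and lower limits of this average alike.

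We construct finite nonnegative matrices $Q(p)$, $p>0$, and $Q_+$, with spectral radii $\rho(p)$ and $\rho_+$. Put

$$x(p)=1-\frac{\ln\rho(p)}{\ln q},\qquad x_m=x(1),\qquad x_+=1-\frac{\ln\rho_+}{\ln q}.$$

**At the critical point** we prove, assuming only (1.2),

$$[m(L)^p]_{\rm av}=L^{-x(p)+o(1)},\qquad [G(\tau)]_{\rm av}=(\ln\tau)^{-x(2)/\omega+o(1)} . \tag{1.3}$$

**In the ordered phase** assume also that $Q(1)$ and $Q_+$ have strictly positive right eigenvectors. Let $\nu=1/(1-\omega)$ and $L\simeq|\delta|^{-y}$ with $0<y\le\infty$. Then, as $\delta\uparrow0$,

$$[m(L)]_{\rm av}=|\delta|^{\psi(y)+o(1)},\qquad
\psi(y)=\begin{cases}x_m\,y,&y\le1,\\ x_m+x_+(y-1),&1\le y\le\nu,\\ \beta:=x_m+x_+(\nu-1),&y\ge\nu .\end{cases} \tag{1.4}$$

**For the RS chain** both results apply for every $\lambda\ne1$. The numbers $\rho(p)$ and $\rho_+$ are the largest roots of

$$(\rho-2)(\rho-1-2^{-p/2})=2,\qquad \rho_+^3-5\rho_+^2+5\rho_++1=0 . \tag{1.5}$$

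In particular,

$$x_m=1-\log_4\frac{6+\sqrt2+\sqrt{38-4\sqrt2}}{4}\approx0.1442,\qquad
x(2)=1-\log_4\frac{7+\sqrt{33}}4\approx0.1641, \tag{1.6}$$

while $x_+\approx0.1002$ and $\beta=x_m+x_+\approx0.2444$.

Section II describes the geometry of the sequences, and Sec. III turns it into a controlled decimation of the chain. Section IV proves (1.3) and gives two examples of non-universality. Section V proves (1.4). The RS matrices are computed in the Appendix.

## II. Substitutional sequences and their extrema

Throughout, $c,C>0$ denote constants that depend only on $\mathcal S$, $f$ and $p$.

### A. The limiting walk

We take $(x_l)$ to be a two-sided fixed point of $\mathcal S$. By primitivity, each of its words occurs with bounded gaps. Represent the letters by tiles whose lengths are multiplied by $q$ under $\mathcal S$, and place site $l$ at the left end of its tile. Distances are thereby changed only by bounded factors.

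Define $W_0=0$ and $W_{l+1}-W_l=f(x_l)$, and interpolate linearly. By (1.2), $W(t)$ and $W(qt)/d$ agree at all sites, so their difference is bounded. Hence $\Phi(t)=\lim_k d^{-k}W(q^kt)$ exists as a uniform limit; such limits are classical [7]. The function $\Phi$ equals $W_l$ at site $l$, and its shape on a tile depends only on the letter. Moreover,

$$\Phi(qt)=d\,\Phi(t),\qquad |\Phi(t)-\Phi(t')|\le C|t-t'|^\omega . \tag{2.1}$$

Since $f$ takes both signs, scaling shows that every interval of length $C\Gamma^{1/\omega}$ contains both a rise and a fall larger than $\Gamma$.

### B. Levels and groups

We use the $\Gamma$-extrema known from Sinai's walk [8], but allow ties. A point $t$ is a $\Gamma$-maximum if, in each direction, $\Phi$ drops by $\Gamma$ before it exceeds $\Phi(t)$. The $\Gamma$-minima are defined likewise. Maxima that are not separated by a minimum have equal height and form a *peak*. Minima form *valleys* in the same way.

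A *descent* runs from the last point of a peak to the first point of the next valley. The intervals between descents are the *ascents*, and both are called *stretches*. A stretch has height at least $\Gamma$, and $\Phi$ stays between its two end values. It contains no *counter-move* of size $\Gamma$, that is, no such fall in an ascent or rise in a descent.

By Sec. II A, stretches have length of order $\Gamma^{1/\omega}$, and are determined by the letters within a distance of that order. So only finitely many heights occur. The decomposition changes only when $\Gamma$ passes the smallest height, and this happens finitely often in $[1,d]$.

We therefore obtain a sequence of *levels* $n\in\mathbb Z$, with smallest heights $\gamma_n$. There is a period $P$ such that level $n+P$ is the image of level $n$ under $t\mapsto qt$, and $\gamma_{n+P}=d\gamma_n$. Counter-moves at level $n$ are at most $\gamma_{n-1}$. We call level $kP$ *generation* $k$.

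At level $n$, call a stretch *strong* if its height is $\gamma_n$, and *weak* otherwise. A maximal run of strong stretches is a *group*. Groups have bounded size, because $\Phi$ is confined to a band of width $\gamma_n$ along them. Write $J$ for a descent and $h$ for an ascent. On passing to level $n+1$:

- a group $J\cdots J$ is absorbed into an ascent;
- a group $h\cdots h$ is absorbed into a descent;
- in a group $J\cdots h$ the peaks merge and the valleys disappear;
- in a group $h\cdots J$ the valleys merge and the peaks disappear.

All groups except $h\cdots h$ end up inside an ascent. Every new ascent contains a weak old ascent. An old peak that lies in the two stretches adjoining a new peak is either part of that peak or lower by at least $c\gamma_n$, since only finitely many configurations occur in each period. The same holds for valleys.

The *type* of a stretch or extremum of generation 0 is the word within a large fixed distance $R_0$ of it, together with its position in that word. Types are carried to generation $k$ by $t\mapsto q^kt$. There are finitely many, and each has density of order $q^{-k}$. For large $R_0$, the type of an object of generation $k+1$ determines the arrangement and types of the generation-$k$ objects in and next to it, because the known neighborhood expands by the factor $q$.

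### C. Anchors

In an ascent, let $r$ be the last point of the valley and $r'$ the first point of the peak. We call these its *anchors*. They satisfy

$$\Phi(t)-\Phi(r)\ge c(t-r)^\omega,\qquad \Phi(r')-\Phi(t)\ge c(r'-t)^\omega\qquad(r\le t\le r'). \tag{2.2}$$

Indeed, $r$ is also the last point of a valley at each lower level $n$. Let $r'_n$ be the first point of the next peak of that level. The level-$(n-1)$ valleys between $r'_{n-1}$ and $r'_n$ are not part of the valley of $r$, so they lie at least $c\gamma_n$ higher. Also $r'_n-r\le C\gamma_n^{1/\omega}$. This proves the first inequality, and the second is symmetric. As lattice sites, $r$ and $r'$ will mean the first and last sites in $[r,r']$.

## III. Free fermions and decimation

We use Griffiths' inequalities [9], which apply through the Trotter formula. Imaginary-time correlations of the $\sigma_l$ are nonnegative and satisfy $\langle XY\rangle\ge\langle X\rangle\langle Y\rangle$. They increase when bonds are strengthened, fields are weakened, or spins are fixed to $+1$.

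### A. Weights

Consider a chain with bonds $J_0,\dots,J_N$ and fields $h_1,\dots,h_N$. Put $\sigma_0=1$ and give $\sigma_{N+1}$ no field. The latter is conserved and equals $+1$ in the ground state. In terms of Majorana operators [10],

$$\sigma_l=\prod_{i<l}(\mathrm i\,\hat a_i\hat b_{i+1}),\qquad
H=-\mathrm i\sum_{i=0}^N\sum_{l=1}^{N+1}\hat a_iB_{il}\hat b_l,\qquad B_{i,i+1}=J_i,\quad B_{ii}=-h_i . \tag{3.1}$$

The modes are the eigenvectors with positive eigenvalue $\varepsilon$ of $T=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$. Their energies are $2\varepsilon$.

We describe the chain by positive *weights* $a_0,b_1,a_1,\dots,a_N,b_{N+1}$, with $h_l=1/(b_la_l)$ and $J_l=1/(a_lb_{l+1})$. Multiplication shows that

$$(B^{-1})_{li}=b_la_i\ \text{ for }i<l,\qquad (B^{-1})_{li}=0\ \text{ otherwise}. \tag{3.2}$$

For the model (1.1) we take $a_l=e^{U_l}$ and $b_l=e^{-U_l}/h$, where $U_l=W_l-\delta l$.

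### B. Low-energy excitations

Let $K\to\infty$, and suppose that

$$\delta\le0,\qquad |\delta|q^K=o(d^K). \tag{3.3}$$

Put $k_0=\lceil\sqrt K\,\rceil$, and consider only levels $k_0P\le n\le KP$. An error is *negligible* if it is smaller than every power of $q^{-K}$. We write $\approx$ for equality up to a negligible error, in norm for operators. The quantity $e^{-c\gamma_n}$ is negligible, and every power of $q^K$ is $e^{o(\gamma_n)}$.

A *window* consists of a bounded number of consecutive generation-$K$ stretches, beginning and ending with a descent. In a *fixed* window the two end spins are fixed as in Sec. III A. An *open* window is obtained by letting $a_0,b_{N+1}\to\infty$. All estimates below are uniform in this limit. By the list in Sec. II B, the two end descents are weak at every level below $KP$, so no group is cut by the boundary.

Let the level-$n$ stretches of the window be $D_0,A_1,D_1,\dots,A_M,D_M$. Define the *level-$n$ chain* by

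$$\bar a_j^{\,2}=\sum_{i\in A_j\cup D_j}a_i^2,\qquad \bar b_j^{\,2}=\sum_{l\in D_{j-1}\cup A_j}b_l^2 , \tag{3.4}$$

with absent stretches omitted. We call these index sets *cells*. The Majorana operators of this chain are $\hat a^{(n)}_j=\sum a_i\hat a_i/\bar a_j$ and $\hat b_j^{(n)}=\sum b_l\hat b_l/\bar b_j$, summed over the same cells. Its spins $\sigma_j^{(n)}$ are built from them as in (3.1).

Thus ascents become spins and descents become bonds. By (3.3), the coupling belonging to a stretch of height $\Gamma$ is $e^{-\Gamma+o(\gamma_n)}$; the two end bonds may be smaller. The cells of level $n+1$ are unions of cells of level $n$.

Extend the matrix $T_n^{-1}$ of this chain by zero on the orthogonal complement of its Majorana operators. Then

$$T^{-1}=T_n^{-1}+R,\qquad \|R\|\le e^{\gamma_{n-1}+o(\gamma_n)} . \tag{3.5}$$

To see this, note that by (3.2) both matrices have entries equal to $b_la_i$ or to zero. They agree when $i$ and $l$ lie in different stretches. In an ascent they differ only for $i<l$, and in a descent only for $l\le i$. In both cases $W_i-W_l$ is at most the size of a counter-move.

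The nonzero eigenvalues of $T_n^{-1}$ have modulus at least $e^{\gamma_n-o(\gamma_n)}$. Hence the true chain has $M+1$ *low* modes with $\varepsilon\le e^{-\gamma_n+o(\gamma_n)}$. All its other modes have $\varepsilon\ge e^{-\gamma_{n-1}-o(\gamma_n)}$. Let $\Pi_n$ project onto the states in which only low modes are excited. With $\tau_n=e^{(\gamma_n+\gamma_{n-1})/2}$ and $E_0$ the ground-state energy,

$$e^{-\tau_n(H-E_0)}\approx\Pi_n . \tag{3.6}$$

We need two perturbation facts.

1. If symmetric matrices $X$ and $X+R$ have a common spectral gap of width $g$, their spectral projectors above the gap differ by at most $\|R\|/g$ [11].
2. If two spaces of annihilation operators are within $\eta$ of each other, their vacuum projectors $\Pi,\Pi'$ differ by at most $CN\eta$. Indeed, each annihilator of the second space has norm at most $C\eta$ on the range of $\Pi$. The operator $1-\Pi'$ is bounded by the sum of the corresponding number operators, and the roles can be exchanged.

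The first fact and (3.5) show that the span of the low modes is negligibly close to the span of the level-$n$ Majorana operators.

### C. The spin operator at low energies

We claim that for each site $l$ there are an index $j(l)$ and a number $\mu_l\in[0,1]$ with

$$\Pi_n\sigma_l\Pi_n\approx\pm\,\mu_l\,\sigma^{(n)}_{j(l)}\Pi_n . \tag{3.7}$$

Here $j(l)=j$ for $l\in A_j$, and $j(l)\in\{j,j+1\}$ for $l\in D_j$.

Rotate the $\hat a$'s and the $\hat b$'s by negligible angles so that the two spans just compared coincide. This replaces $\Pi_n$ by $\Pi'=\prod_\kappa\frac12(1+\mathrm i\hat a'_\kappa\hat b'_\kappa)\approx\Pi_n$. The primed operators form orthonormal bases of the complements of the level-$n$ operators.

Up to a phase, $\sigma_l$ is the product of the $l$ operators $\hat a_i$ with $i<l$ and the $l$ operators $\hat b_i$ with $i\le l$. Up to sign, such a product depends only on the span of its factors. The span of these $\hat a_i$ has an orthonormal basis consisting of:

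- the $\hat a_j^{(n)}$ of the cells lying entirely to the left of the cut;
- at most one vector $\cos\varphi\,\hat a^{(n)}_j+\sin\varphi\,\hat a'$, from the cell that is cut;
- vectors in the primed space, orthogonal to $\hat a'$.

Here $\cos^2\varphi$ is the fraction of $\bar a_j^2$ lying to the left of the cut. The same description holds for the $\hat b_i$.

Expanding gives at most four terms, each a level-$n$ monomial times a primed monomial. By Wick's theorem, a primed monomial has zero expectation in $\Pi'$ unless it has as many $\hat a'$ as $\hat b'$ factors. So only terms with equally many $\hat a^{(n)}$ and $\hat b^{(n)}$ factors survive.

For $l\in A_j$ the only such term is a multiple of $\sigma_j^{(n)}$. For $l\in D_j$ there are multiples of $\sigma_j^{(n)}$ and $\sigma_{j+1}^{(n)}$. The product of their coefficients is at most

$$\frac1{\bar a_j\bar b_{j+1}}\Big(\sum_{i\in D_j,\ i\ge l}a_i^2\Big)^{1/2}\Big(\sum_{i\in D_j,\ i\le l}b_i^2\Big)^{1/2}\le e^{\gamma_{n-1}-\gamma_n+o(\gamma_n)} .$$

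One of the two is therefore negligible, which proves (3.7).

Combining (3.6) and (3.7), and fixing the sign by Griffiths' inequality, we obtain

$$\langle\sigma_l\rangle\le\mu_l+\text{negligible},\qquad
\langle\sigma_l(\tau_n)\sigma_{l'}(0)\rangle\approx\mu_l\mu_{l'}\quad\text{if }j(l)=j(l'). \tag{3.8}$$

The anchors of every ascent satisfy

$$\mu_r\ge c,\qquad \mu_{r'}\ge c . \tag{3.9}$$

To prove this, cut out the open chain $[r,r']$, which can only lower the autocorrelation of $\sigma_r$. In that chain $\sigma_r$ is a single Majorana operator. Its autocorrelation is $\|e^{-\tau|B|}e_r\|^2$, where $|B|=(B^TB)^{1/2}$ and $e_r$ is the first basis vector.

Let $v$ be the unit vector proportional to $(b_r,\dots,b_{r'})$. By (2.2) and $\delta\le0$, we have $v_r\ge c$. Only the last entry of $Bv$ is nonzero, and $\|Bv\|\le Ce^{-\gamma_n}$. Hence

$$\|e^{-\tau_n|B|}e_r\|\ge v_r-\tau_n\|Bv\|\ge c/2 .$$

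Now (3.8) gives the bound for $r$. Reflection gives the bound for $r'$.

### D. One decimation step

Let $H_0$ be the Hamiltonian of the level-$n$ chain with all weak couplings removed. Let $\Pi^0$ be its ground-space projector.

A group is a bounded path of couplings $e^{-\gamma_n+o(\gamma_n)}$. If their number is odd, the determinant of its bidiagonal matrix is a product of alternate couplings. All its modes then have $\varepsilon=e^{-\gamma_n+o(\gamma_n)}$. If the number is even, interlacing gives the same conclusion apart from one zero mode. The amplitudes of that mode are the weights of the merging extrema.

The removed couplings are at most $e^{-\gamma_{n+1}+o(\gamma_n)}$. Apply the first perturbation fact to their removal, and also to (3.5) at the thresholds $\tau_n$ and $\tau_{n+1}$. The true modes with $1/\tau_{n+1}<\varepsilon<1/\tau_n$ then span, up to a negligible error, the nonzero modes of $H_0$. The second fact gives

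$$\Pi_{n+1}\approx\Pi_n\Pi^0\approx\Pi^0\Pi_n .$$

The zero modes of $H_0$ include the Majorana operators that belong to no group. Altogether they are negligibly close to the Majorana operators of level $n+1$, since all other extrema in a new cell are suppressed by $e^{-c\gamma_n}$.

Call a spin *slow* if its ascent is weak; the end spins also count as slow. Slow spins are conserved by $H_0$. For each spin $j$ define a *factor* $s_j$:

- $s_j=1$ if $j$ is slow;
- $s_j=0$ if $j$ lies in a group $h\cdots h$;
- otherwise, $s_j$ is the ground-state magnetization of $j$ in its group, with the one or two slow spins attached to the group fixed to $+1$.

A group $h\cdots h$ has a unique, flip-symmetric ground state. Any other group has a unique ground state once its attached slow spins are given, and two such spins are parallel in the range of $\Pi^0$. Therefore

$$\Pi^0\sigma_j^{(n)}\Pi^0=s_j\,\sigma_{j_*}^{(n)}\Pi^0,$$

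where, if $s_j\neq0$, $j_*$ is a slow spin in the same new ascent $j'$ as $j$.

The string (3.1) of a slow spin cuts no group. On the range of $\Pi^0$, the product of the Majorana operators of a group acts as a phase, multiplied by its zero mode if it has one. Thus $\sigma^{(n)}_{j_*}\Pi^0\approx\pm\sigma_{j'}^{(n+1)}\Pi^0$. We conclude that (3.7) passes from level $n$ to level $n+1$ by the rule

$$\mu_l\to s_{j(l)}\,\mu_l,\qquad j(l)\to j' . \tag{3.10}$$

We use (3.7) at generation $k_0$ and then iterate (3.10). There are $O(K)$ steps, so the total error is negligible, and (3.8) and (3.9) continue to hold.

The factors are uniformly Lipschitz functions of the logarithms of the weights. By Wick's theorem, $s_j$ is the modulus of a minor of the orthogonal polar factor $O$ of the group's matrix $B$. For a group attached at one end, add a bond at the other end and let it tend to zero. Changing the weights multiplies $B$ by diagonal matrices. Under $\mathrm dB=XB$ one has, in the singular basis,

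$$\mathrm dO_{\kappa\kappa'}=\frac{X_{\kappa\kappa'}\varepsilon_{\kappa'}-X_{\kappa'\kappa}\varepsilon_\kappa}{\varepsilon_\kappa+\varepsilon_{\kappa'}} .$$

This is bounded by $2\|X\|$, as in [12]. Multiplication from the right is treated in the same way.

## IV. Critical properties

In this section $\delta=0$, unless stated otherwise.

### A. The moment matrix

For a peak or valley at height $\Phi_*$, put $z=\bar a^2e^{-2\Phi_*}$ or $z=\bar b^2e^{2\Phi_*}$, respectively. At generation $k$ we have $c\le z\le Cq^k$, and $z$ depends only on $k$ and the type. A strong coupling equals $e^{-\gamma_n}/\sqrt{zz'}$, so the factors depend only on the $z$'s.

When extrema merge, their $z$'s add, up to a relative error $O(e^{-cd^k})$. The vector of $z$'s is therefore multiplied in each generation by a fixed nonnegative matrix without zero rows, with summable relative errors.

Pass to a power of $\mathcal S$ for which the diagonal blocks in the Frobenius form of this matrix are primitive or zero. Without the errors, each component is then asymptotic to $Ck^\alpha\theta^k$, with $\alpha,\theta$ independent of the positive initial vector. Starting from a sufficiently late generation, the errors change the components by factors arbitrarily close to one. The true components thus have asymptotics of the same form. So do the $z$'s at intermediate levels, which are sums of these components.

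By the Lipschitz property, we may replace the $z$'s by their asymptotic forms when computing the limit of a factor. A factor is a bounded semialgebraic function of the $z$'s, since it is an expectation in a nondegenerate ground state of a finite matrix. After the replacement it is a function of $k$ definable in the real exponential field. That field is o-minimal [13], so the function is eventually monotone. Hence **all factors converge as $k\to\infty$**. In our examples we shall find the limits directly.

Take an ascent of generation $k+1$ and type $u$. For each generation-$k$ ascent of type $u'$ inside it, multiply its $P$ successive factors and raise the product to the power $p$. Let $Q_k(p)_{uu'}$ be the sum of these numbers, and define

$$Q(p)=\lim_{k\to\infty}Q_k(p).$$

The matrix $Q_+$ is defined in the same way, with all factors replaced by one except the zeros of the groups $h\cdots h$. All these matrices have row sums at least one.

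The *moment* of an ascent $j$ in a window is $\mathcal M=\sum_{l:\,j(l)=j}\mu_l^p$. At generation $k_0$ it lies between $c$ and $Cq^{k_0}$, by (3.9). It follows from (3.10) that an ascent of generation $K$ and type $u$ has

$$\mathcal M=e^{o(K)}\,\big(Q_{K-1}\cdots Q_{k_0}{\bf 1}\big)_u . \tag{4.1}$$

This holds in both fixed and open windows. It also holds under (3.3), with the factors computed at the given $\delta$.

At $\delta=0$ we have $Q_k\to Q$, so the norm of the product in (4.1) is at most $(\rho+o(1))^{K-k_0}$. We also have $Q_k\ge(1-o(1))Q$ entrywise, which gives the matching lower bound. The largest moment is therefore

$$\rho(p)^Ke^{o(K)} . \tag{4.2}$$

### B. Bulk magnetization

*Upper bound.* Take $q^K$ to be a small constant multiple of $L$, up to rounding. Surround each generation-$K$ stretch by a fixed window with a few further stretches on either side. For every site $l$ of the central stretch, this window lies within $[l-L,l+L]$. Griffiths' inequality and (3.8) give $m_l(L)\le\mu_l+{}$negligible.

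These sites contribute only to the moments of the stretch itself or of its neighbors. Thus

$$[m(L)^p]_{\rm av}\le Cq^{-K}\max\mathcal M .$$

*Lower bound.* Take $q^K$ to be a large constant multiple of $L$, so that the two anchors of every generation-$K$ ascent are more than $2L$ apart. Surround an ascent $j$ by an open window.

For each $l$ with $j(l)=j$, one anchor $r_*$ is farther than $L$ from $l$. Restore all bonds and fix all spins at distance at least $L$ from $l$. This can only increase $\langle\sigma_l(\tau)\sigma_{r_*}(0)\rangle$, and it turns this correlation into $m_l(L)$. By (3.8) and (3.9),

$$m_l(L)\ge c\mu_l-\text{negligible}.$$

Every type has density of order $q^{-K}$, and each site is counted a bounded number of times. Choosing the type that realizes (4.2) gives the matching lower bound. This proves the first formula of (1.3).

### C. Dynamical correlations

By Griffiths' inequality, $G_l(\tau)$ lies between its values in an open and in a fixed window. At $\tau=\tau_{KP}$ each of these values is the corresponding $\mu_l^2$, up to a negligible error. Summing as above gives

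$$[G(\tau_{KP})]_{\rm av}=(\rho(2)/q)^Ke^{o(K)} .$$

The function $G_l$ decreases with $\tau$, and $\ln\tau_{KP}$ is of order $d^K$. This proves the second formula of (1.3).

The scaling argument of [4] identifies $x(2)$ with $x(1)$. This is correct if all limiting factors are zero or one. In the RS chain some of them equal $1/\sqrt2$, and the autocorrelation exponent is $2x(2)\approx0.3282$ rather than $2x_m\approx0.2884$.

### D. A continuously varying exponent

Consider the substitution

$${\bf X\to XXZYZXX},\qquad{\bf Y\to XXZXY},\qquad{\bf Z\to ZZXZZ},$$

with $J_{\bf X}=J_{\bf Y}=\lambda>1$ and $J_{\bf Z}=1/\lambda$. Here $d=3$ and $q=3+2\sqrt2$.

The walk of each image stays between its end values. The generation-0 stretches are therefore the maximal runs of up or down letters, and $P=1$. The groups are $JhJ$ inside $\mathcal S{\bf X}$, a single $J$ inside $\mathcal S{\bf Y}$, and a single $h$ inside $\mathcal S{\bf Z}$. Extrema never merge.

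Both kinds of valley, ${\bf ZX}$ and ${\bf ZY}$, substitute to ${\bf ZX}$, so their $z$'s have the same limit. The two kinds of peak reproduce themselves. Their limiting $z$'s are the sums of $\lambda^{-2\,\rm depth}$ over the sites around the peak, with depth measured in steps. By (2.2) these series converge for all $\lambda>1$. Counting the sites of depth one gives

$$z_{\bf XZ}=1+5\lambda^{-2}+\dots,\qquad z_{\bf YZ}=1+4\lambda^{-2}+\dots$$

In the group $JhJ$, the ratios of the two bonds to the field thus tend to $w=(z_{\bf YZ}/z_{\bf XZ})^{1/2}$ and to $1$. The factor of its spin tends to

$$s=\frac{1+w}{\sqrt{1+(1+w)^2}} .$$

Vectors that are additive over the letters of a run are transformed by $Q(1)$ according to $\begin{pmatrix}4&s\\3&1\end{pmatrix}$. The Perron vector of this matrix gives a positive eigenvector of $Q(1)$. Hence

$$x_m=1-\frac{\ln\big[(5+\sqrt{9+12s})/2\big]}{\ln(3+2\sqrt2)} . \tag{4.3}$$

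This is a nonconstant analytic function of $\lambda$. Continuously varying exponents are familiar for marginal sequences [3]; here they occur with $\omega>0$.

### E. Surface magnetization

A chain with a free end at $l$ and a fixed spin at distance $L$ has the surface magnetization [14]

$$m_s=\Big(\sum_{i=l}^{l+L-1}e^{-2(U_i-U_l)}\Big)^{-1/2}. \tag{4.4}$$

Take $+\to(+-)^4++$, together with the sign-reversed rule for $-$, and $J_\pm=\lambda^{\pm1}$ with $\lambda>1$. Then $q=10$, $d=2$ and $1-\omega\approx0.699$.

By induction, the walk of $\mathcal S^k(+)$ stays in $[0,2^k]$, in units of $\ln\lambda$, and visits zero at least $5^k$ times. Let $Z_k^-$ and $Z_k^+$ be the sums over its sites of $\lambda^{-2\,\rm distance}$ from the bottom and from the top of this interval. Decomposing into ten blocks gives

$$Z^+_{k+1}\le Z_k^++\eta_k,\qquad Z^-_{k+1}\le5Z_k^-+4Z_k^++\eta_k,\qquad \eta_k=C\,10^k\lambda^{-2^{k+1}} .$$

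So $Z_k^+\le C$ and $Z_k^-\le C5^k$.

Choose the least $k$ with $10^k\ge L$. By (4.4), each of the zeros in the first block of $\mathcal S^{k+1}(+)$ has $m_s\ge c\,5^{-k/2}$. These words have density of order $10^{-k}$. Consequently

$$[m_s]_{\rm av}\ge c\,L^{-1+\frac12\log_{10}5},\qquad 1-\tfrac12\log_{10}5\approx0.651<1-\omega . \tag{4.5}$$

The relation $x_m^s=1-\omega$ is thus false in general. Repeated returns to the same height can outweigh the number of distinct heights.

## V. Off-critical properties

Let $\delta<0$, $p=1$ and $\xi=|\delta|^{-\nu}$. Condition (3.3) says that $q^K=o(\xi)$. The hierarchy of levels therefore persists up to the length $\xi$. The factors, however, change much earlier.

For a descent at a level between generations $k$ and $k+1$, the inverse square of the effective bond is

$$h^{-2}\sum_{i,l}\exp\big[2(W_i-W_l)-2|\delta|(l-i)\big],$$

where $i$ and $l$ run over the cells of its peak and its valley. Terms with $W_i-W_l<(\gamma_n+\gamma_{n-1})/2$ are relatively negligible. The other terms have $i<l$, because they are too large to be counter-moves. By (2.1) they satisfy $l-i\ge cq^k$.

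So, compared with $\delta=0$, every bond is multiplied by at least $(1-o(1))e^{c|\delta|q^k}$. In the same way every field is divided by at least this amount. There are three ranges of generations.

1. If $|\delta|q^k\le1/K$, the couplings change by factors $1+o(1)$. Thus $Q_k=Q(1)+o(1)$.
2. If $|\delta|q^k\ge K^2$, all bonds in a group dominate all its fields, since their ratios at $\delta=0$ lie between $e^{-CK}$ and $e^{CK}$. Every spin joined to a slow spin then has a factor tending to one. Thus $Q_k=Q_++o(1)$.
3. There remain $O(\ln K)$ generations. For these, Griffiths' inequality and the Lipschitz property give $(1-o(1))Q(1)\le Q_k\le Q_+$.

Define $K_1$ by $q^{K_1}=1/|\delta|$. Comparing the product in (4.1) with the two positive eigenvectors, we find that *every* ascent of generation $K$ has moment

$$\mathcal M=\rho(1)^{\min(K,K_1)}\,\rho_+^{\max(K-K_1,0)}\,e^{o(K)} . \tag{5.1}$$

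For $y<\nu$ the two bounds of Sec. IV B apply unchanged, and give (1.4).

For $y\ge\nu$, take $q^K$ of order $\xi/\ln\xi$. The upper bound again follows from fixed windows. For the lower bound it suffices to treat $L=\infty$.

Choose a generation whose anchors are at least $C_1\xi$ apart, with $C_1$ a large constant. Its left anchors $r$ have density of order $1/\xi$. Each of them satisfies

$$U_i-U_r\ge c(i-r)^\omega-C\qquad\text{for all }i\ge r .$$

Up to the opposite anchor this follows from (2.2). Beyond it, the drift $|\delta|(i-r)$ exceeds twice the bound (2.1). Cutting the bond to the left of $r$ and using (4.4) gives $m_r(\infty)\ge c$.

The site $r$ is also the left anchor of an ascent of generation $K$. Surround that ascent by an open window. For the sites $l$ with $j(l)=j(r)$, Griffiths' inequalities together with (3.8) and (3.9) yield

$$m_l(\infty)\ge\langle\sigma_l(\tau_{KP})\sigma_r(0)\rangle\,m_r(\infty)\ge c\mu_l-\text{negligible}.$$

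Hence $[m(\infty)]_{\rm av}\ge c\,\mathcal M/\xi$. With (5.1), this completes the proof of (1.4).

If all groups consist of a single stretch, then $Q(1)=Q_+$. In that case (1.4) reduces to the relation $\beta=\nu x_m$ found in [6]. More generally, scaling with a single length $|\delta|^{-\nu'}$ would require $\psi(y)=x_m\min(y,\nu')$.

For the RS chain $0<x_+<x_m$, and $\psi$ has kinks at $y=1$ and $y=2$. No single exponent $\nu'$ can describe it. In particular, $\psi$ has no kink at the value $4/3$ that was inferred in [4] from a one-length scaling form.

## VI. Summary

We have shown that decimation gives the exact bulk exponents for all chains satisfying (1.2), at any strength of the modulation. Groups of equally strong couplings have to be solved exactly, with the weights of the extrema retained.

For the RS chain this replaces the fitted value $x_m=0.160(5)$ by the closed form (1.6). It also shows that the moments of the magnetization have different exponents, and that the ordered phase has two divergent lengths. In other chains $x_m$ depends on the couplings, or the surface exponent differs from $1-\omega$.

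Our results determine exponents but not amplitudes. We have not treated the paramagnetic side, or sequences outside (1.2), such as the $k$-letter family of [4] for $k\ge5$.

## Appendix: Moment matrices for the Rudin–Shapiro chain

The exchange ${\bf A\leftrightarrow D}$, ${\bf B\leftrightarrow C}$ commutes with the substitution and reverses $f$. We may therefore take $\lambda>1$, and measure heights in units of $\ln\lambda$. The squared rule is

$${\bf A\to ABAC},\quad{\bf B\to ABDB},\quad{\bf C\to DCAC},\quad{\bf D\to DCDB}.$$

Letters from $\{{\bf A,D}\}$ alternate with letters from $\{{\bf B,C}\}$.

**Levels.** Assign to ${\bf A}$ a polygon through the heights $(0,2,1)$ and to ${\bf B}$ one through $(0,1,0,1)$. Assign their negatives to ${\bf D}$ and ${\bf C}$. Substitution gives the successive turning values

$$\mathcal S{\bf A}:\ (0,2,1,2,1,4,2,3,2),\qquad \mathcal S{\bf B}:\ (0,2,1,2,1,2,0,2,1,2).$$

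These are the doubled polygons, with counter-moves of height one inserted. Each insertion stays within the range of the monotone piece that it refines.

Iterating and rescaling shows that $\Phi$ follows the original polygons, with counter-moves at most $1/2$. So the polygons describe level 0, and $P=1$. There are seven kinds of ascent. Six are labeled by the junction at which they occur: ${\bf BA}$ (height 3), ${\bf CA}$ and ${\bf DB}$ (height 2), and ${\bf AB}$, ${\bf BD}$, ${\bf DC}$ (height 1). The seventh is the inner ascent of ${\bf C}$, of height 1.

**Weights.** The peaks lie inside ${\bf A}$, ${\bf B}$ and ${\bf C}$, and at the junctions ${\bf BD}$ and ${\bf DC}$. Up to relative errors $O(e^{-c2^k})$, their $z$'s depend only on these labels. From the turning values we read off

$$z'_{\bf A}=z'_{\bf C}=z_{\bf A},\qquad z'_{\bf B}=z_{\bf A}+z_{\bf B}+z_{\bf BD},\qquad z'_{\bf BD}=z'_{\bf DC}=z_{\bf B}+z_{\bf BD}.$$

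Thus $z_{\bf A}$ and $z_{\bf C}$ converge to a positive limit. The other three grow as $C2^k$, with ratios tending to one. The valleys follow by reversing signs.

**Factors.** Each letter ${\bf B}$ or ${\bf C}$, together with its two neighbors, gives one group. In the table, each coupling is listed by its order of magnitude in units of $e^{-\gamma_k}2^{-k/2}$, and $\epsilon=2^{-k/2}$. Two adjacent entries $1$ have ratio tending to one, since they share an extremum of bounded $z$ and have asymptotically equal $z$'s at their other ends.

| Context | Group | Couplings | Limiting factors |
|---|---|---|---|
| ${\bf ABA}$ | $JhJ$ | $1,\epsilon,1$ | ${\bf AB}$: $1$ |
| ${\bf ABD}$ | $JhJh$ | $1,\epsilon,1,1$ | ${\bf AB}$: $1$; ${\bf BD}$: $1/\sqrt2$ |
| ${\bf DBA}$ | $J$ | $1$ | no spin |
| ${\bf DBD}$ | $Jh$ | $1,1$ | ${\bf BD}$: $1/\sqrt2$ |
| ${\bf DCD}$ | $hJh$ | $1,\epsilon,1$ | ${\bf DC}$: $0$; ${\bf C}$: $0$ |
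| ${\bf DCA}$ | $hJhJ$ | $1,\epsilon,1,1$ | ${\bf DC}$: $0$; ${\bf C}$: $1/\sqrt2$ |
| ${\bf ACD}$ | $h$ | $1$ | ${\bf C}$: $0$ |
| ${\bf ACA}$ | $hJ$ | $1,1$ | ${\bf C}$: $1/\sqrt2$ |

To find the factors, set $\epsilon=0$. A spin without field is then locked to the slow spin to which it is bonded. A spin without bonds has zero magnetization. A spin with field $h$, bonded by $J=h$ to a fixed spin, has magnetization $J/\sqrt{J^2+h^2}=1/\sqrt2$.

**Recursion.** Listing the old ascents inside each new one gives

$$\begin{aligned}
v'_{\bf BA}&=v_{\bf DB}+v_{\bf AB}+2v_{\bf BA},\\
v'_{\bf CA}&=v_{\bf CA}+v_{\bf AB}+v_{\bf BA}+s\,v_{\bf C},\\
v'_{\bf DB}&=v_{\bf DB}+v_{\bf AB}+v_{\bf BA}+s\,v_{\bf BD},\\
v'_{\bf AB}&=v_{\bf CA}+v_{\bf AB}+s\,v_{\bf C}+s\,v_{\bf BD},\\
v'_{\bf BD}&=v'_{\bf DC}=v_{\bf DB}+s\,v_{\bf BD},\\
v'_{\bf C}&=v_{\bf CA}+s\,v_{\bf C}+s'\,v_{\bf DC}.
\end{aligned}$$

For $Q(p)$ we have $s=2^{-p/2}$ and $s'=0$. For $Q_+$ we have $s=s'=1$. A strictly positive solution of $v'=\rho v$ gives a strictly positive eigenvector on the finer types of Sec. II B. Its eigenvalue is therefore the spectral radius.

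For $s'=0$ take

$$v_{\bf CA}=v_{\bf DB}=1,\quad v_{\bf BD}=v_{\bf DC}=v_{\bf C}=\frac1{\rho-s},\quad
v_{\bf AB}=\frac{\rho+s}{(\rho-1)(\rho-s)},\quad v_{\bf BA}=\frac{1+v_{\bf AB}}{\rho-2}.$$

The remaining equation is

$$\rho-1-\frac{s}{\rho-s}=\frac{2\rho}{(\rho-s)(\rho-2)} ,$$

which reduces to $(\rho-2)(\rho-1-s)=2$. Its larger root exceeds 2, so the vector is positive.

For $s=s'=1$ put $\zeta=\rho-1$ and $v_{\bf DB}=1$. The equations give, in turn,

$$v_{\bf BD}=v_{\bf DC}=\frac1\zeta,\qquad v_{\bf AB}+v_{\bf BA}=\zeta-\frac1\zeta,\qquad v_{\bf CA}=1+\frac1{\zeta(\zeta^2-1)},$$

$$v_{\bf C}=\frac{v_{\bf CA}+1/\zeta}{\zeta},\qquad v_{\bf AB}=\frac{v_{\bf CA}+v_{\bf C}+1/\zeta}{\zeta},\qquad v_{\bf BA}=\frac{1+v_{\bf AB}}{\zeta-1}.$$

These are consistent if $\zeta^3-2\zeta^2-2\zeta+2=0$. The largest root, $\zeta\approx2.4812$, gives a positive vector. This proves (1.5) and verifies the eigenvector hypothesis of (1.4).
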